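\documentclass[10pt]{article}
\usepackage[top=1.5in,bottom=1in,left=1in,right=1in]{geometry}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Optimal rates of asymptotic regularity for firmly nonexpansive mappings in geodesic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal rate in the Reich--Shafrir theorem on the Picard iterates of $\lambda$-firmly nonexpansive mappings. We do this for every $\lambda$ and every accuracy $\varepsilon$, both in geodesic spaces with convex metric and in $W$-hyperbolic spaces. The rate previously known in this generality was exponential in $1/\varepsilon$. The optimal rate is at most $\lceil 4b^2/(\pi\theta\varepsilon^2)\rceil$ and is asymptotic to this number. Here $b$ bounds the initial distances, $\theta=\lambda$ for spaces with convex metric, and $\theta=\min\{1,\lambda/(1-\lambda)\}$ for $W$-hyperbolic and for normed spaces. The lower bounds hold for mappings that are defined on the whole space and have a fixed point.
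\end{abstract}

\section{Introduction}

Firmly nonexpansive mappings in Banach spaces go back to Bruck \cite{Bru73}. They include the resolvents of accretive operators, so their Picard iteration covers the proximal point algorithm with constant step. Reich and Shafrir \cite{ReiSha87} proved that, for such a mapping $T:C\to C$, the distance between consecutive iterates converges to the minimal displacement $r_C(T)=\inf\{d(y,Ty):y\in C\}$. Ariza-Ruiz, Leu\c stean and L\'opez-Acedo \cite{AriLeuLop14} extended this theorem to $\lambda$-firmly nonexpansive mappings in $W$-hyperbolic spaces. Guti\'errez and Walsh \cite{GutWal} later gave a version, without rates, in weak metric spaces.

A quantitative form is due to Nicolae \cite[Theorem 4.4]{Nic13}. It states that in a geodesic space with convex metric, if $b\ge\max\{d(x,y),d(x,Tx)\}$, then $d(T^nx,T^{n+1}x)\le d(y,Ty)+\varepsilon$ for
\begin{equation}\label{old}
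n\ge M\left\lceil\frac{2b(1+e^{KM})}{\varepsilon}\right\rceil,\qquad K=\left\lceil\frac1\lambda\right\rceil,\quad M=\left\lceil\frac{4b}{\varepsilon}\right\rceil .
\end{equation}
We know of no better rate in this setting, or in general normed spaces. Under uniform convexity, \cite{AriLeuLop14} gives rates of asymptotic regularity that depend on the modulus and are quadratic in CAT$(0)$ spaces. For firmly nonexpansive mappings in Hilbert spaces, the exact worst case was found by Gu and Yang \cite{GuYan}.

Much more is known about averaged mappings. In normed spaces, Baillon and Bruck \cite{BaiBru96} obtained a quadratic rate, Cominetti, Soto and Vaisman \cite{ComSotVai14} extended it to variable parameters, and Bravo and Cominetti \cite{BraCom18} found the sharp bounds. Foglia and Colao \cite{FogCol} carried the estimate of \cite{ComSotVai14} over to CAT$(0)$ spaces. These results do not cover firmly nonexpansive mappings. For example, $(s,t)\mapsto(s,s)$ is firmly nonexpansive for the maximum norm on $\mathbb R^2$, but it is not averaged.

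Our first goal is to replace (\ref{old}) by a quadratic rate. In Section \ref{sect-rate} we bound $d(T^nx,T^{n+1}x)-d(y,Ty)$ by explicit quantities of order $1/\sqrt n$. We also show that the Reich--Shafrir theorem survives when nonexpansivity, which is a separate hypothesis in \cite{Nic13}, is dropped. The proofs start from the four-point inequality of \cite[Lemma 5.6]{AriLeuLop14} and, in $W$-hyperbolic spaces, from an inequality of Basso \cite{Bas}. We then solve exactly a recursion for the distances between all pairs of iterates. Recursions of this kind were used by Crandall and Liggett \cite{CraLig71} for resolvents and in \cite{BaiBru96,ComSotVai14} for averaged mappings. Integrals of the type we obtain already occur in \cite{BaiBru96}.

Our second goal is to prove that these bounds cannot be improved for any $\lambda$ or any $n$. This is done in Section \ref{sect-opt}. In normed spaces a single orbit attains the bound for all $n$. As in \cite{BraCom18}, the example is built in an $\ell^\infty$ space by transport duality. In spaces with convex metric the worst case is strictly worse. There we construct examples by attaching segments, in a way modeled on the midpoint construction of Foertsch, Lytchak and Schroeder \cite{FoeLytSch07}. Optimality always refers to these classes of spaces as a whole. We do not determine the best constants in smaller classes such as CAT$(0)$ spaces.

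\section{Geodesic spaces and firmly nonexpansive mappings}\label{sect-prelim}

A {\it geodesic segment} in a metric space $(X,d)$ is an isometric image of a compact interval, and $X$ is {\it geodesic} if any two points are the endpoints of such a segment. Given a segment from $u$ to $v$, we write $(1-t)u+tv$ for its point at distance $td(u,v)$ from $u$. The metric is {\it convex} if, along every geodesic segment,
\[d(z,(1-t)u+tv)\le(1-t)d(z,u)+td(z,v)\quad\text{for all } z\in X,\ t\in[0,1].\]

A {\it $W$-hyperbolic space} \cite{Koh08} is a metric space with a mapping $W:X\times X\times[0,1]\to X$ such that
\begin{itemize}
\item[(W1)] $d(z,W(u,v,t))\le(1-t)d(z,u)+td(z,v)$,
\item[(W2)] $d(W(u,v,s),W(u,v,t))=|s-t|d(u,v)$,
\item[(W3)] $W(u,v,t)=W(v,u,1-t)$,
\item[(W4)] $d(W(u,v,t),W(u',v',t))\le(1-t)d(u,u')+td(v,v')$.
\end{itemize}
In such a space we always use the segments given by $W$. Normed spaces, Busemann convex spaces and CAT$(0)$ spaces are examples.

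Let $C\subseteq X$ be nonempty, $T:C\to C$ and $\lambda\in(0,1)$. For each $u\in C$ fix a geodesic segment from $u$ to $Tu$, and put $T_\lambda u=(1-\lambda)u+\lambda Tu$. As in \cite{Nic13}, $T$ is {\it $\lambda$-firmly nonexpansive} if it is nonexpansive and
\begin{equation}\label{firm}
d(Tu,Tv)\le d(T_\lambda u,T_\lambda v)\quad\text{for all } u,v\in C.
\end{equation}
It is {\it firmly nonexpansive} if this holds for all $\lambda\in(0,1)$ with the same segments. Under (W4), condition (\ref{firm}) implies nonexpansivity.

We treat two settings at once, each with its own parameter $\theta\in(0,1]$:
\begin{itemize}
\item[(G)] $X$ is a geodesic space with convex metric, and $\theta=\lambda$;
\item[(H)] $X$ is a $W$-hyperbolic space, and $\theta=\min\{1,\lambda/(1-\lambda)\}$.
\end{itemize}
The upper bounds in (G) use convexity only along the chosen segments. They therefore hold under (W1)--(W3) as well.

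\section{Effective rates for the Picard iterates}\label{sect-rate}

\subsection{The main estimates}

For $\theta\in(0,1]$ let $\kappa=4\theta/(1+\theta)^2$. Set $p_0=q_0=1$ and, for $n\ge1$,
\[p_n=\frac{4}{\pi(1+\theta)}\int_0^{\pi/2}\cos^2t\,(1-\kappa\sin^2t)^{n-1}\,dt,\qquad q_n=2p_n-\frac{1-\theta}{\theta}(p_{n-1}-p_n).\]
When $\theta=1$ we have $p_n=\binom{2n}{n}4^{-n}$ and $q_n=2p_n$ for $n\ge1$. Lemma \ref{lem-pq} below shows that both sequences are non-increasing and that
\begin{equation}\label{pq}
0<p_n\le q_n\le 2p_n,\qquad p_n<\frac{1}{\sqrt{\pi\theta n}}\quad(n\ge1),\qquad q_n\sim2p_n\sim\frac{2}{\sqrt{\pi\theta n}}.
\end{equation}

\begin{theorem}\label{th-main}
Assume {\rm(G)} or {\rm(H)}. Let $C\subseteq X$ be nonempty, $T:C\to C$ be $\lambda$-firmly nonexpansive, $x,y\in C$ and $n\ge0$.
\begin{itemize}
\item[(a)] $d(T^nx,T^{n+1}x)\le d(y,Ty)+2p_n\,d(x,y)$.
\item[(b)] If $b\ge\max\{d(x,y),d(x,Tx)\}$, then $d(T^nx,T^{n+1}x)\le d(y,Ty)+q_nb$.
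\item[(c)] If $b\ge\diam C$, then $d(T^nx,T^{n+1}x)\le p_nb$.
\end{itemize}
If $T$ is firmly nonexpansive, one can take $\theta=1$ in both settings.
\end{theorem}

Theorems \ref{th-normed} and \ref{th-convex} will show that none of the constants $2p_n$, $q_n$, $p_n$ can be lowered, in either setting. We record the consequences first. Part (b) has exactly the hypotheses of \cite[Theorem 4.4]{Nic13}.

\begin{corollary}\label{cor-rate}
Assume {\rm(G)} or {\rm(H)}, and let $T:C\to C$ be $\lambda$-firmly nonexpansive. Let $x,y\in C$ and $b>0$ with $b\ge\max\{d(x,y),d(x,Tx)\}$. Then
\[\forall\varepsilon>0,\ \forall n\ge\Phi(\varepsilon,b,\lambda),\quad d(T^nx,T^{n+1}x)\le d(y,Ty)+\varepsilon,\]
where
\[\Phi(\varepsilon,b,\lambda):=\min\{n\ge0:q_nb\le\varepsilon\}\le\left\lceil\frac{4b^2}{\pi\theta\varepsilon^2}\right\rceil.\]
In each setting, and for all $\varepsilon$, $b$ and $\lambda$, this is the least nonnegative integer with this property. Moreover, $\Phi(\varepsilon,b,\lambda)\sim4b^2/(\pi\theta\varepsilon^2)$ as $\varepsilon\to0$.
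\end{corollary}
\begin{proof}
Use Theorem \ref{th-main}(b), the monotonicity of $(q_n)$ and (\ref{pq}). If $n<\Phi(\varepsilon,b,\lambda)$, then $q_nb>\varepsilon$. After rescaling, Theorem \ref{th-normed} or \ref{th-convex} then gives an example with $Ty=y$ and $d(T^nx,T^{n+1}x)>\varepsilon$.
\end{proof}

In the same way, the optimal rate of asymptotic regularity on sets of diameter at most $b$ is $\min\{n:p_nb\le\varepsilon\}$, which is at most $\lceil b^2/(\pi\theta\varepsilon^2)\rceil$. In a normed space the optimal rates do not depend on $\lambda$ once $\lambda\ge1/2$. For the resolvent $J$ of an $m$-accretive operator in any Banach space, (a) gives
\[\|J^nx-J^{n+1}x\|\le\|y-Jy\|+2\binom{2n}{n}4^{-n}\|x-y\|.\]

In setting (G), nonexpansivity can be removed at a small cost.

\begin{theorem}\label{th-nonexp}
Assume {\rm(G)} and suppose that $T:C\to C$ satisfies only {\rm(\ref{firm})}. Then Theorem \ref{th-main}{\rm(c)} still holds, and for all $x,y\in C$ and $n\ge0$,
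\[d(T^nx,T^{n+1}x)\le d(y,Ty)+2p_n\,d(x,T_\lambda y)\le d(y,Ty)+2p_n\big(d(x,y)+\lambda d(y,Ty)\big).\]
In particular, $\lim_{n\to\infty}d(T^nx,T^{n+1}x)=r_C(T)$ for every $x\in C$.
\end{theorem}

\subsection{A recursion for the distances between iterates}

For a mapping $T$ defined at two points $u,v$ of a metric space, put
\[\Lambda_\theta(u,v)=(1-\theta)d(u,v)+\theta\big(d(u,Tv)+d(Tu,v)\big)-(1+\theta)d(Tu,Tv).\]
Case (G) of the next lemma is the computation behind \cite[Lemma 5.6]{AriLeuLop14}, and case (H) follows from \cite[Lemma 3.1]{Bas}. We include both arguments.

\begin{lemma}\label{lem-four}
Assume {\rm(G)} or {\rm(H)}, and let $T:C\to C$. For all $u,v\in C$,
\[d(T_\lambda u,T_\lambda v)\le d(Tu,Tv)+(1-\lambda)\Lambda_\theta(u,v).\]
Hence {\rm(\ref{firm})} implies $\Lambda_\theta\ge0$ on $C\times C$.
\end{lemma}
\begin{proof}
In setting (G), two applications of convexity bound the left-hand side by
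\begin{equation}\label{bilinear}
(1-\lambda)^2d(u,v)+\lambda(1-\lambda)\big(d(u,Tv)+d(Tu,v)\big)+\lambda^2d(Tu,Tv)=d(Tu,Tv)+(1-\lambda)\Lambda_\lambda(u,v).
\end{equation}
In setting (H), let $\mu=\min\{\lambda,1-\lambda\}=(1-\lambda)\theta$. For $a,a',c,c'\in X$, pass from $W(a,a',\mu)$ to $W(c,c',\mu)$ through the points $W(a,c,\mu)$ and $W(a,c,1-\mu)=W(c,a,\mu)$. By (W2) and (W4),
\[d\big(W(a,a',\mu),W(c,c',\mu)\big)\le\mu d(a',c)+(1-2\mu)d(a,c)+\mu d(a,c').\]
Take $(a,a',c,c')=(u,Tu,v,Tv)$ if $\lambda\le1/2$, and $(a,a',c,c')=(Tu,u,Tv,v)$ otherwise. In both cases $d(T_\lambda u,T_\lambda v)$ is at most
\begin{equation}\label{crossed}
(1-\lambda-\mu)d(u,v)+\mu\big(d(u,Tv)+d(Tu,v)\big)+(\lambda-\mu)d(Tu,Tv)=d(Tu,Tv)+(1-\lambda)\Lambda_\theta(u,v).\qedhere
\end{equation}
\end{proof}

Consider real sequences $f=(f(k))_{k\ge0}$ with $f(0)=0$. Define $g=Pf$ by $g(0)=0$ and
\begin{equation}\label{defP}
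(1+\theta)g(k)=(1-\theta)f(k)+\theta f(k+1)+\theta g(k-1),\qquad k\ge1.
\end{equation}
The operator $P$ is linear and order preserving, and $0\le f\le1$ implies $0\le Pf\le1$. We use three particular sequences:
\[\iota(k)=k,\qquad\chi(k)=\min\{k,1\},\qquad\psi(k)=\min\{k,2\}.\]
Note that $P\iota=\iota$.

\begin{lemma}\label{lem-comp}
Suppose that $\Lambda_\theta\ge0$ on $C\times C$ and that $d(x,T^kx)\le f(k)$ for all $k$. Then $d(T^nx,T^{n+k}x)\le(P^nf)(k)$ for all $n,k\ge0$.
\end{lemma}
\begin{proof}
Put $f_n(k)=d(T^nx,T^{n+k}x)$. For $k\ge1$, the inequality $\Lambda_\theta(T^nx,T^{n+k}x)\ge0$ reads
\[(1+\theta)f_{n+1}(k)\le(1-\theta)f_n(k)+\theta f_n(k+1)+\theta f_{n+1}(k-1).\]
Induction on $k$ gives $f_{n+1}\le Pf_n$, and so $f_n\le P^nf_0\le P^nf$.
\end{proof}

Write $\Delta f(k)=f(k)-f(k-1)$ for $k\ge1$.

\begin{lemma}\label{lem-concave}
If $f$ is concave and non-decreasing, then so is $g=Pf$. Moreover, $g\le f$ and $\Delta g(k)\ge\Delta f(k+1)$ for all $k\ge1$.
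\end{lemma}
\begin{proof}
By (\ref{defP}), $(1+\theta)\Delta g(1)=\Delta f(1)+\theta\Delta f(2)$, so $\Delta g(1)\ge\Delta f(2)$. For $k\ge2$,
\[(1+\theta)\Delta g(k)=(1-\theta)\Delta f(k)+\theta\Delta f(k+1)+\theta\Delta g(k-1).\]
If $\Delta g(k-1)\ge\Delta f(k)$, this gives $0\le\Delta f(k+1)\le\Delta g(k)\le\Delta g(k-1)$. By induction, all claims except $g\le f$ follow. Finally, if $g(k-1)\le f(k-1)$, then (\ref{defP}) and $f(k+1)+f(k-1)\le2f(k)$ give $g(k)\le f(k)$.
\end{proof}

\begin{lemma}\label{lem-pq}
For all $n\ge0$ we have $(P^n\chi)(1)=p_n$ and $(P^n\psi)(1)=q_n$. The sequences $(p_n)$ and $(q_n)$ are non-increasing and satisfy {\rm(\ref{pq})}.
\end{lemma}
\begin{proof}
Fix $s\in(0,1)$ and consider the recurrence
\begin{equation}\label{rec}
(1+\theta)V_k=(1-\theta)sV_k+\theta sV_{k+1}+\theta V_{k-1},\qquad k\ge1.
\end{equation}
Its characteristic polynomial $\theta sz^2-(1+\theta-(1-\theta)s)z+\theta$ is positive at $0$ and equals $s-1<0$ at $1$. It therefore has one root $\xi\in(0,1)$ and one root greater than $1$, so every bounded solution of (\ref{rec}) is $V_k=V_0\xi^k$. The discriminant is $(1-s)\big((1+\theta)^2(1-s)+4\theta s\big)$, and the quadratic formula gives
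\begin{equation}\label{xi}
\frac{1-s\xi}{1-s}=1+\frac{1+\theta}{2\theta}\left(\sqrt{1+\frac{\kappa s}{1-s}}-1\right).
\end{equation}

The sequence $V_k=\sum_{n\ge1}\big(1-(P^n\chi)(k)\big)s^n$ is a bounded solution of (\ref{rec}) with $V_0=s/(1-s)$. Hence
\[\sum_{n\ge0}(P^n\chi)(1)s^n=\frac1{1-s}-V_1=\frac{1-s\xi}{1-s}.\]
For $a\ge0$ one has
\[\sqrt{1+a}-1=\frac2\pi\int_0^{\pi/2}\frac{a\cos^2t}{1+a\sin^2t}\,dt.\]
With $a=\kappa s/(1-s)$ the integrand becomes $\kappa s\cos^2t/\big(1-s(1-\kappa\sin^2t)\big)$. Expanding (\ref{xi}) in powers of $s$ now gives $(P^n\chi)(1)=p_n$.

Next, $\delta=2\chi-\psi$ is the indicator function of $\{1\}$. Put $V_k=\sum_{n\ge1}(P^n\delta)(k)s^n$ for $k\ge1$, and $V_0=(1-\theta)s/\theta$. This is again a bounded solution of (\ref{rec}), with $V_0$ accounting for the term $(1-\theta)s\,\delta(1)$. Thus
\[V_1=\frac{1-\theta}{\theta}\,s\xi=\frac{1-\theta}{\theta}\sum_{n\ge1}(p_{n-1}-p_n)s^n,\]
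which gives $(P^n\psi)(1)=q_n$. Monotonicity follows from Lemma \ref{lem-concave}, and $p_n\le q_n\le2p_n$ follows from $\chi\le\psi\le2\chi$.

Finally, for $n\ge1$ the substitution $\tau=1-\kappa\sin^2t$ gives
\[p_n=\frac{1}{\pi\sqrt\theta}\int_0^1\frac{\tau^{n-1/2}}{\sqrt{1-\tau}}\,\omega(\tau)\,d\tau,\qquad\omega(\tau)=\sqrt{\frac{\max\{\tau-1+\kappa,0\}}{\kappa\tau}}.\]
Here $0\le\omega\le1$, and $\omega(\tau)\to1$ as $\tau\to1$. With $\omega$ replaced by $1$, the integral equals $\pi\binom{2n}{n}4^{-n}$, which is less than and asymptotic to $\sqrt{\pi/n}$. The contribution of any interval $[0,\tau_0]$ with $\tau_0<1$ is exponentially small. This proves the claims on $p_n$. They imply $p_{n-1}/p_n\to1$, so $q_n\sim2p_n$.
\end{proof}

\subsection{Proofs of Theorems \ref{th-main} and \ref{th-nonexp}}

By Lemma \ref{lem-four}, $\Lambda_\theta\ge0$. If $T$ is firmly nonexpansive, letting $\lambda\to1$ gives $\Lambda_1\ge0$. Put $\gamma=d(y,Ty)$. If $T$ is nonexpansive, then for $k\ge1$,
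\[d(x,T^kx)\le d(x,y)+d(y,T^ky)+d(T^ky,T^kx)\le k\gamma+2d(x,y).\]
So Lemma \ref{lem-comp} applies with $f=\gamma\iota+2d(x,y)\chi$. Under the hypothesis of (b) it also applies with $f=\gamma\iota+b\psi$, and under that of (c) with $f=b\chi$. Taking $k=1$ and using $P\iota=\iota$ and Lemma \ref{lem-pq} proves Theorem \ref{th-main}.

Nonexpansivity was not used for (c). For the rest of Theorem \ref{th-nonexp}, let $z=T_\lambda y$. For every $u\in C$, condition (\ref{firm}) and convexity give
\[d(Tu,z)\le d(Tu,Ty)+(1-\lambda)\gamma\le d(T_\lambda u,z)+(1-\lambda)\gamma\le(1-\lambda)d(u,z)+\lambda d(Tu,z)+(1-\lambda)\gamma.\]
Hence $d(Tu,z)\le d(u,z)+\gamma$, and so $d(x,T^kx)\le k\gamma+2d(x,z)$. Lemma \ref{lem-comp} with $f=\gamma\iota+2d(x,z)\chi$ gives the estimate. The limit follows because $y$ is arbitrary, $p_n\to0$ and $d(T^nx,T^{n+1}x)\ge r_C(T)$. \qed

\section{Optimality of the rates}\label{sect-opt}

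We prove the following two results.

\begin{theorem}\label{th-normed}
Let $\lambda\in(0,1)$, $\theta=\min\{1,\lambda/(1-\lambda)\}$ and $b>0$. For each of the estimates {\rm(a)}, {\rm(b)}, {\rm(c)} in Theorem \ref{th-main}, there exist a convex subset $C$ of a Banach space, a $\lambda$-firmly nonexpansive mapping $T:C\to C$ and points $x,y\in C$ with $d(x,y)=b$ and $Ty=y$ that satisfy its hypotheses and give equality for all $n\ge0$.

In {\rm(a)} and {\rm(b)}, $C$ can be the whole space. In {\rm(a)}, any positive value of $d(y,Ty)$ can be prescribed instead of $0$. If $\theta=1$, then $T$ can be chosen firmly nonexpansive.
\end{theorem}

\begin{theorem}\label{th-convex}
Let $\lambda\in(0,1)$, $\theta=\lambda$ and $n\ge0$. In setting {\rm(G)}, none of the constants $2p_n$, $q_n$, $p_n$ in Theorem \ref{th-main} can be replaced by a smaller one, even if $C=X$ and $y$ is a fixed point of $T$.
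\end{theorem}

Thus the passage from normed spaces to spaces with convex metric multiplies the optimal number of iterations, asymptotically, by $1/\max\{\lambda,1-\lambda\}$.

\subsection{The extremal orbits}

Let $\theta\in(0,1]$ and $b>0$. Take $f=2b\chi$, $f=b\psi$ or $f=b\chi$, according to whether (a), (b) or (c) is considered. On a set of distinct symbols $S=\{x_0,x_1,\ldots\}\cup\{y\}$ define $Tx_m=x_{m+1}$, $Ty=y$, and a symmetric function $d$, zero on the diagonal, by
\[d(x_m,x_k)=(P^mf)(k-m)\quad(m<k),\qquad d(x_m,y)=b.\]

\begin{lemma}\label{lem-model}
The function $d$ is a metric, $T$ is nonexpansive, and $\Lambda_\theta\ge0$ on $S\times S$. With $x=x_0$ and $C=S$, the hypothesis on $b$ in the chosen estimate, if there is one, is satisfied, and equality holds in that estimate for all $n$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem-concave}, each $f_m=P^mf$ is concave and non-decreasing, and $f_{m+1}\le f_m\le2b$. By Lemma \ref{lem-pq}, $f_m(1)>0$. Hence $d$ is positive off the diagonal, $T$ is nonexpansive, and the triangle inequalities involving $y$ hold.

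Let $l<m<k$. The same monotonicity properties show that $d(x_l,x_k)$ is the largest of the three distances between $x_l,x_m,x_k$. Repeated use of $\Delta f_i(j+1)\le\Delta f_{i+1}(j)$ gives
\[d(x_l,x_k)-d(x_l,x_m)=\sum_{j=m+1}^k\Delta f_l(j-l)\le\sum_{j=m+1}^k\Delta f_m(j-m)=d(x_m,x_k).\]
So $d$ is a metric. For $m\ne k$ we have $\Lambda_\theta(x_m,x_k)=0$ by (\ref{defP}). Also $\Lambda_\theta(x_m,y)=0$ and $\Lambda_\theta(u,u)\ge0$. The last assertion follows from Lemma \ref{lem-pq}, since $d(x_0,x_1)=b$ in case (b) and $\diam S=b$ in case (c).
\end{proof}

We will also need a version with strict inequalities. Let $\rho$ be the ultrametric on $S$ with $\rho(x_m,x_k)=\rho(x_m,y)=3^{-m}$ for $m<k$. Then $\rho(Tu,Tv)=\rho(u,v)/3$. If $u=x_m$, and $v$ is $y$ or a later point of the orbit, then $\rho(u,Tv)=\rho(u,v)$. So $\Lambda_\theta(u,v)$, computed for $\rho$, is at least $\big(1-(1+\theta)/3\big)\rho(u,v)>0$. For $\eta>0$, the metric $d_\eta=d+\eta\rho$ therefore satisfies
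\begin{equation}\label{strict}
d_\eta(Tu,Tv)<d_\eta(u,v)\quad\text{and}\quad\Lambda_\theta(u,v)>0\qquad\text{for } u\ne v,
\end{equation}
where $\Lambda_\theta$ is now computed for $d_\eta$. Moreover, every triangle inequality for $d_\eta$ between three distinct points is strict.

\subsection{Proof of Theorem \ref{th-normed}}

Let $\Gamma$ be the set of $1$-Lipschitz functions $h:S\to\mathbb R$ with $h(y)=0$. Embed $S$ isometrically in $E=\ell^\infty(\Gamma)$ by $u\mapsto(h(u))_{h\in\Gamma}$. The box
\[Q=\prod_{h\in\Gamma}\big[\inf_Sh,\sup_Sh\big]\]
is convex, contains $S$ and has the same diameter as $S$.

For $u,v\in S$, form $T_\lambda u$ and $T_\lambda v$ using linear segments in $E$. By Kantorovich--Rubinstein duality, $\|T_\lambda u-T_\lambda v\|$ is the least cost of transporting the masses $1-\lambda,\lambda$ placed at $u,Tu$ to the masses $1-\lambda,\lambda$ placed at $v,Tv$. A transport plan is determined by the mass $t\in[0,\min\{\lambda,1-\lambda\}]$ sent from $u$ to $Tv$, and its cost is affine in $t$. The costs at the two endpoints are $(1-\lambda)d(u,v)+\lambda d(Tu,Tv)$ and (\ref{crossed}). Therefore
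\begin{equation}\label{free}
\|T_\lambda u-T_\lambda v\|=d(Tu,Tv)+(1-\lambda)\min\big\{d(u,v)-d(Tu,Tv),\ \Lambda_\theta(u,v)\big\}.
\end{equation}
By Lemma \ref{lem-model}, the rule $R(T_\lambda u)=Tu$ defines a nonexpansive mapping on $T_\lambda(S)$. McShane's theorem \cite{McS34} says that a real Lipschitz function on a subset of a metric space extends to the whole space with the same constant. Applying it to each coordinate and truncating, we extend $R$ to a nonexpansive mapping $E\to Q$.

For $u\in E$, let $Uu\in Q$ be the unique fixed point of the $\lambda$-contraction $z\mapsto R((1-\lambda)u+\lambda z)$. By uniqueness, $U=T$ on $S$. Also
\[\|Uu-Uv\|=\|R(U_\lambda u)-R(U_\lambda v)\|\le\|U_\lambda u-U_\lambda v\|,\]
so $U$ is $\lambda$-firmly nonexpansive on $E$. By Lemma \ref{lem-model}, it gives equality in (a) or (b) with $C=E$, and in (c) with $C=Q$.

Suppose now that $\theta=1$. The sets $S,E,Q$ are the same for all $\lambda\ge1/2$. Let $U^{(j)}$ be the extensions obtained for a sequence $\lambda_j\to1$. In a normed space, (\ref{firm}) for $\lambda_j$ implies (\ref{firm}) for every smaller parameter, by convexity of the norm. Let $Z$ be the Banach space of bounded sequences in $E$ modulo null sequences, with norm $\limsup_j\|u_j\|$. The mapping $(u_j)\mapsto(U^{(j)}u_j)$ is well defined on $Z$ and firmly nonexpansive. It agrees with $T$ on the constant sequences from $S$. Its range lies in the set of classes of sequences from $Q$, which is convex and has diameter $\diam S$. This gives the firmly nonexpansive examples.

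Finally, to obtain $d(y,Ty)=\gamma>0$ in (a), take the product of the example with $\mathbb R$, with the norm $\|u\|+|t|$, and let the mapping act on $\mathbb R$ by $t\mapsto t+\gamma$. Condition (\ref{firm}) is preserved. For the points $(x_0,0)$ and $(y,0)$, both sides of (a) increase by $\gamma$. \qed

\begin{remark}
The constants in {\rm(H)} are also optimal in the class of Busemann convex spaces.
\end{remark}
\begin{proof}
Fix $n$. Repeat the construction for the finite space $S'=\{x_0,\ldots,x_{n+1},y\}$ with the metric $d_\eta$, and with $T$ defined on $A=\{x_0,\ldots,x_n,y\}$. By (\ref{strict}) and (\ref{free}), $R$ has Lipschitz constant $L<1$ on $T_\lambda(A)$. Since $\Gamma$ is now compact, finitely many coordinates, say $N$, suffice to preserve all distances within $S'$ and within $T_\lambda(A)$. Extend $R$ to an $L$-Lipschitz mapping from $\ell^\infty_N$ into the corresponding box $Q$. If $1<r<\infty$ and $LN^{1/r}\le1$, then $R$ is nonexpansive for the strictly convex norm $\|\cdot\|_r$. Hence $U$ is $\lambda$-firmly nonexpansive on $\ell^r_N$. Now let $r\to\infty$ and $\eta\to0$.
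\end{proof}

\subsection{Attaching segments to a metric space}

We say that a metric space $Y$ has {\it property} (P) if, for all $u,m,v,z\in Y$ with $d(u,m)+d(m,v)=d(u,v)$,
\begin{equation}\label{P}
d(u,v)\,d(z,m)\le d(m,v)\,d(z,u)+d(u,m)\,d(z,v).
\end{equation}
This inequality is trivial unless $u,m,v$ are distinct. For geodesic spaces, (P) is exactly convexity of the metric. Convex subsets of strictly convex normed spaces have property (P).

Let $w_0\ne w_1$ be points of $Y$ and $\ell=d(w_0,w_1)$. To {\it attach a segment} from $w_0$ to $w_1$ means to add new points $w_t$, $0<t<1$, with
\begin{equation}\label{attach}
d(w_s,w_t)=|s-t|\ell,\qquad d(z,w_t)=(1-t)d(z,w_0)+td(z,w_1)\quad(z\in Y).
\end{equation}
We allow this even if $w_0$ and $w_1$ are already joined by a geodesic segment.

\begin{lemma}\label{lem-attach}
Attaching a segment to a metric space with property {\rm(P)} gives a metric space with property {\rm(P)} and the same diameter.
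\end{lemma}
\begin{proof}
Call the points of $Y$ old. A triangle inequality with exactly one new point is an average of the two inequalities obtained by replacing that point with $w_0$ and with $w_1$. If it is an equality, then so are both of these. For $0<s<t<1$ and $z$ old,
\begin{equation}\label{two}
|d(z,w_t)-d(z,w_s)|\le(t-s)\ell<\min\{s+t,2-s-t\}\ell\le d(z,w_s)+d(z,w_t).
\end{equation}
So $d$ is a metric, and the diameter is clearly unchanged. To check (\ref{P}), let $u,m,v$ be distinct with $d(u,m)+d(m,v)=d(u,v)$.

{\it Case 1: at most one of $u,m,v,z$ is new.} Each product in (\ref{P}) involves each of the four entries exactly once. If one entry is new, then (\ref{P}) is an average of two instances of (P) in $Y$. If none is new, it is itself such an instance.

{\it Case 2: $z=w_s$ is new, and so is exactly one of $u,m,v$.} Suppose that $m=w_t$. Average the inequalities of Case 1 for $z=w_0$ and $z=w_1$, and use $d(w_s,m)\le(1-s)d(w_0,m)+sd(w_1,m)$. Otherwise, by symmetry, $v$ is new. Then $d(u,w_i)=d(u,m)+d(m,w_i)$ for $i=0,1$, and hence $d(u,z)=d(u,m)+d(m,z)$. After substitution, (\ref{P}) reduces to the triangle inequality $d(z,m)\le d(m,v)+d(z,v)$.

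{\it Case 3: at least two of $u,m,v$ are new.} By (\ref{two}), $m$ is new. If all three are new, use that $t\mapsto d(z,w_t)$ is convex. Otherwise we may assume, by symmetry, that $u$ is old, $m=w_s$ and $v=w_t$ with $s<t$. Then
\begin{equation}\label{line}
d(u,w_1)=d(u,w_0)+\ell,
\end{equation}
so $\{u\}\cup\{w_\tau:0\le\tau\le1\}$ is isometric to a subset of $\mathbb R$. The function $d(z,\cdot)$ is convex on this set. This is clear if $z$ is new. If $z$ is old, the function is convex on $\{u,w_0,w_1\}$ by (P), and it is affine between $w_0$ and $w_1$.
\end{proof}

Next we show how to extend a mapping while attaching segments. Fix a compact box $Q=\prod_{i=1}^N[\alpha_i,\beta_i]$ with the metric of $\|\cdot\|_r$, where $1<r<\infty$. Put $c=N^{-1/r}$, so that $c\|\cdot\|_r\le\|\cdot\|_\infty\le\|\cdot\|_r$. A triple $(Y,A,T)$ is {\it admissible} if
\begin{itemize}
\item $Y$ is a metric space with property (P) that contains $Q$ isometrically, and $\emptyset\ne A\subseteq Y$;
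\item $T:A\to Q$, and a geodesic segment in $Y$ from $v$ to $Tv$ has been chosen for each $v\in A$;
\item for all $v,v'\in A$,
\begin{equation}\label{adm}
\|Tv-Tv'\|_\infty\le c\min\big\{d(v,v'),\,d(T_\lambda v,T_\lambda v')\big\}.
\end{equation}
\end{itemize}

\begin{lemma}\label{lem-extend}
Let $(Y,A,T)$ be admissible and $u\in Y\setminus A$. After attaching at most one segment to $Y$, one can extend $T$ to $A\cup\{u\}$ so that the resulting triple is admissible.
\end{lemma}
\begin{proof}
Suppose that $\sigma=(\sigma_v)_{v\in A}$ is a family of nonnegative numbers with
\begin{equation}\label{radii}
\|Tv-Tv'\|_\infty\le\sigma_v+\sigma_{v'}\quad\text{for all } v,v'\in A.
\end{equation}
Let $G(\sigma)$ be the point with coordinates $\min\{\beta_i,\inf_{v\in A}((Tv)_i+\sigma_v)\}$. Then $G(\sigma)\in Q$ and $\|G(\sigma)-Tv\|_\infty\le\sigma_v$ for all $v\in A$. Moreover, $\|G(\sigma)-G(\sigma')\|_\infty\le\sup_v|\sigma_v-\sigma'_v|$. Taking $\sigma_v=c\,d(u,v)$ shows that the compact set
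\[F=\{z\in Q:\|z-Tv\|_\infty\le c\,d(u,v)\text{ for all } v\in A\}\]
is nonempty. For $z\in F$ and $v\in A$, put
\[e_v(z)=(1-\lambda)d(u,T_\lambda v)+\lambda d(z,T_\lambda v),\qquad\sigma_v(z)=c\min\{d(u,v),e_v(z)\}.\]
We claim that $\sigma(z)$ satisfies (\ref{radii}). The triangle inequality gives
\[d(u,v)+d(u,v')\ge d(v,v'),\qquad e_v(z)+e_{v'}(z)\ge d(T_\lambda v,T_\lambda v').\]
For the mixed sum, $z\in F$ implies $d(z,Tv)\le d(u,v)$, so
\begin{align*}
d(u,v)+e_{v'}(z)&\ge(1-\lambda)\big(d(u,v)+d(u,T_\lambda v')\big)+\lambda\big(d(z,Tv)+d(z,T_\lambda v')\big)\\
&\ge(1-\lambda)d(v,T_\lambda v')+\lambda d(Tv,T_\lambda v')\ge d(T_\lambda v,T_\lambda v'),
\end{align*}
where the last step uses (P). The claim now follows from (\ref{adm}).

Thus $z\mapsto G(\sigma(z))$ maps $F$ into itself. It is a contraction for $\|\cdot\|_\infty$, because
\[|\sigma_v(z)-\sigma_v(z')|\le c\lambda\|z-z'\|_r\le\lambda\|z-z'\|_\infty.\]
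Let $Tu$ be its fixed point. If $Tu\ne u$, attach a segment from $u$ to $Tu$ and choose it as the segment of $u$. If $Tu=u$, choose the constant segment. In both cases $d(T_\lambda u,T_\lambda v)=e_v(Tu)$ for all $v\in A$. Hence $\|Tu-Tv\|_\infty\le\sigma_v(Tu)$ is exactly (\ref{adm}) for the pair $u,v$.
\end{proof}

\subsection{Proof of Theorem \ref{th-convex}}

Take the space $S$ of Lemma \ref{lem-model} with $\theta=\lambda$, and give it the metric $d_\eta$. Let $A_0=\{x_0,\ldots,x_n,y\}$ and $S'=A_0\cup\{x_{n+1}\}$. Embed $S'$ isometrically in $\ell^\infty_N$, $N=n+3$, by its distance functions. Let $Q$ be the smallest box containing $S'$. Its diameter for $\|\cdot\|_\infty$ equals that of $S'$.

Give $Q$ the metric of $\|\cdot\|_r$, and attach successively a segment from $x_m$ to $x_{m+1}$ for $m=0,\ldots,n$. Call the resulting space $Y_0$. Choose these as the segments of the points $x_m$, and the constant segment for $y$. By (\ref{attach}), for distinct $u,v\in A_0$, the distance $d(T_\lambda u,T_\lambda v)$ equals the expression (\ref{bilinear}) computed with $\|\cdot\|_r$. As $r\to\infty$, we have $c\to1$ and $\|\cdot\|_r\to\|\cdot\|_\infty$. Since $A_0$ is finite, (\ref{strict}) shows that $(Y_0,A_0,T)$ is admissible for all large $r$.

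Suppose that an admissible triple $(Y_j,A_j,T)$ has been constructed. Well-order $Y_j\setminus A_j$ and apply Lemma \ref{lem-extend} to its points in turn. Then well-order the pairs of distinct points of $Y_j$ and attach a segment for each pair. At limit ordinals take unions. This preserves admissibility and the diameter, because each of the conditions involves only finitely many points. We obtain an admissible triple $(Y_{j+1},A_{j+1},T)$ with $A_{j+1}=Y_j$, in which any two points of $Y_j$ are joined by a geodesic segment.

The union $X=\bigcup_jY_j$ is a geodesic space with property (P), so its metric is convex. The mapping $T$ is defined on all of $X$. By (\ref{adm}),
\[d(Tu,Tv)\le c^{-1}\|Tu-Tv\|_\infty\le\min\{d(u,v),d(T_\lambda u,T_\lambda v)\},\]
so $T$ is $\lambda$-firmly nonexpansive. Moreover, $Ty=y$ and $T^mx_0=x_m$ for $m\le n+1$. Let $r\to\infty$ and then $\eta\to0$. The distances in $X$ between points of $S'$ converge to those of Lemma \ref{lem-model}, and $\diam X$ converges to the diameter of $S'$ for that metric. Since equality holds in Lemma \ref{lem-model}, the theorem follows. \qed

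\medskip
The space $X$ above is not uniquely geodesic. If $C$ is allowed to be an arbitrary set, as in Theorem \ref{th-main}, this can be avoided.

\begin{remark}
The constants in {\rm(G)} are also optimal in the class of uniquely geodesic spaces with convex metric.
\end{remark}
\begin{proof}
Start from $(S,d_\eta)$ with $\theta=\lambda$. It has property (P), since its nontrivial triangle inequalities are strict. First attach a segment from $x_m$ to $x_{m+1}$ for every $m$. By (\ref{bilinear}), (\ref{attach}) and (\ref{strict}), $T:S\to S$ is then $\lambda$-firmly nonexpansive. Continue by transfinite recursion as above, but attach a segment only between points that do not already lie on a common attached segment.

Two attached segments then share at most one point. We claim that any three distinct points with equality in a triangle inequality lie on one attached segment. Suppose this holds before a segment from $w_0$ to $w_1$ is attached, and consider such a triple afterwards. If it has one new point and two old points $z,z'$, the equality persists when the new point is replaced by $w_0$ or by $w_1$. Unless $\{z,z'\}=\{w_0,w_1\}$, an earlier segment through $z$ and $z'$ then contains both $w_0$ and $w_1$, which is excluded. If the triple has two new points and one old point $u$, then (\ref{line}), or its analogue with $w_0$ and $w_1$ exchanged, forces $u\in\{w_0,w_1\}$. This proves the claim.

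The final space is therefore uniquely geodesic, and its metric is convex by Lemma \ref{lem-attach}. Take $C=S$ and let $\eta\to0$.
\end{proof}

\end{document}
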